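\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\famm}[2]{({#1}\mid{#2})}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\setm}[2]{\{{#1}\mid{#2}\}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\es}{\varnothing}
\newcommand{\two}{\mathbf{2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\xL}{\mathbf{L}}
\newcommand{\xV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
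\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cl}{cl}

\title[Large lattices of prescribed breadth]{Large lattices of prescribed breadth without large ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lower finite lattice of cardinality~$\aleph_n$ has breadth at least $n+1$, and so it has an element with at least $n+1$ lower covers. Ditor asked in 1984 whether these two bounds are attained. We determine all the possibilities at~$\aleph_2$. For any $3\leq b\leq\ell\leq\infty$ it is consistent with~$\GCH$, relative to a Mahlo cardinal, that among the lower finite lattices of cardinality~$\aleph_2$ the least breadth is~$b$ and the least bound on the number of lower covers is~$\ell$. Every case other than $b=\ell=3$ is equiconsistent with a Mahlo cardinal.

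In particular, the two questions can have opposite answers: it is consistent that breadth $n+1$ is attained at every~$\aleph_n$, while every lower finite lattice with boundedly many lower covers has at most~$\aleph_1$ elements. This answers questions of Notaro.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A lattice is \emph{lower finite} if its principal ideals are finite, and it is a \emph{$k$-ladder} if, moreover, no element has more than~$k$ lower covers. Ladders serve as index sets for building a large structure out of finite pieces, only~$k$ of which need to be amalgamated at a time. In this way $2$-ladders yield representation theorems for objects of size~$\aleph_1$; see Dobbertin~\cite{Dobb}, Gr\"atzer, Lakser, and Wehrung~\cite{GLW}, and R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung~\cite{RTW}. One would like to know how simple such an index set can be in larger cardinalities.

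There are two natural measures of simplicity. Denote by~$b_n$ the least breadth of a lower finite lattice of cardinality~$\aleph_n$, and by~$\ell_n$ the least~$k$ for which there is a $k$-ladder of cardinality~$\aleph_n$. Either number is~$\infty$ if no finite value will do. Ditor~\cite{Ditor} proved that
 \[
 n+1\leq b_n\leq\ell_n\,,
 \]
with equality for $n\leq1$. His Question~A, in the lower finite case, asks whether $b_n=n+1$ for all~$n$. His Question~B asks whether $\ell_n=n+1$ for all~$n$.

Wehrung~\cite{Wehr} obtained $\ell_2=3$ from a fragment of Martin's Axiom, and also from a gap-$1$ morass. Notaro obtained $\ell_n=n+1$ for all~$n$ from square principles~\cite{NotSq}, and by adding Cohen reals~\cite{NotMax}. He then showed that $b_2>3$ after the L\'evy collapse of a Mahlo cardinal to~$\omega_2$, so that both questions are independent of~$\ZFC$~\cite{NotSol}. None of these results distinguishes~$b_n$ from~$\ell_n$, and none determines either number in a model where Ditor's bound is missed. In the closing section of~\cite{NotSol}, Notaro asks whether $b_2=3$ implies $\ell_2=3$ (Question~3), and whether a lattice witnessing $b_2=3$ must have a cofinal join-subsemilattice which is a $3$-ladder (Question~4). He also asks whether $b_2=\infty$ is consistent, and conjectures that the Continuum Hypothesis implies $\ell_2\leq4$.

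We prove that Ditor's inequalities $3\leq b_2\leq\ell_2$ are the only restrictions at~$\aleph_2$. Given any $3\leq b\leq\ell\leq\infty$, we construct from a Mahlo cardinal a model of~$\GCH$ in which
 \[
 b_n=b+n-2\quad\text{and}\quad\ell_n=\ell+n-2\,,\qquad\text{for all }n\geq2
 \]
(cf. Theorem~\ref{T:Main}). The Mahlo cardinal is necessary unless $b=\ell=3$. For $(b,\ell)=(3,\infty)$, Ditor's bound on the breadth is attained at every~$\aleph_n$, although there is no $k$-ladder of cardinality~$\aleph_2$ for any finite~$k$. For $(b,\ell)=(k+1,k+1)$, there is a $(k+1)$-ladder of cardinality~$\aleph_2$ but no lower finite lattice of that size and of breadth at most~$k$. The three questions and the conjecture above are thereby settled (cf. Corollary~\ref{C:Answers}).

The model is obtained by adding a lattice with countable conditions. The upper bounds are built into the forcing, whose amalgamation lemma adapts the construction along a cofinal chain in Wehrung \cite[Lemma~8.1]{Wehr}. The lower bounds concern \emph{all} lattices of the extension, and most of the paper is devoted to them. We show that for every finite lattice~$Q$ allowed by the parameters~$b$ and~$\ell$, the product $\two\times Q$ order-embeds into every lower finite lattice of cardinality~$\aleph_2$ (cf. Theorem~\ref{T:Embed}). The setting, a Mahlo cardinal collapsed by countably closed forcing, is that of Solovay's model without~$\square_{\omega_1}$, and it was brought to Ditor's problem in~\cite{NotSol}. To separate the two invariants we also need finite lattices of breadth two that embed into no $k$-ladder. These are obtained from Danzer's power complexes (cf. Proposition~\ref{P:Finite}).

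\section{Basic concepts}\label{S:Basic}

Our set-theoretical notation follows Jech~\cite{Jech}. We put $[m]:=\set{1,\dots,m}$, and we denote by~$\two$ the two-element chain. By an \emph{embedding} we always mean an order-embedding. Every lower finite lattice counts as an $\infty$-ladder, and $\infty\pm k=\infty$ for finite~$k$.

The \emph{breadth} $\br P$ of a poset~$P$ is the supremum of all~$n$ for which there are $x_i,y_i\in P$, for $i\in[n]$, such that $x_i\leq y_j$ if{f} $i\neq j$. This notion is self-dual and monotone under embeddings. A lattice has breadth at least~$n$ if{f} $\two^n$ embeds into it. It has breadth at most two if{f} the meet of any three elements is the meet of two of them.

A \emph{system} on a set~$X$ is a family~$\cK$ of finite subsets of~$X$, closed under binary intersections, such that every finite subset of~$X$ is contained in a member of~$\cK$. Under containment it is a lower finite lattice. Conversely, every lower finite lattice is isomorphic to the system of its principal ideals. For finite $F\subseteq X$ we denote by $\cl(F)$ the least member of~$\cK$ containing~$F$. The closure of an infinite set is the union of the closures of its finite subsets.

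A finite set~$F$ is \emph{independent} if $y\notin\cl(F\setminus\set{y})$ for all $y\in F$. The breadth of~$\cK$ is the supremum of the sizes of the independent sets (cf. \cite[Lemma~5.1]{Wehr}). Every finite set has an independent subset with the same closure. If~$F$ is independent, then each $F\setminus\set{y}$ is contained in a lower cover of~$\cl(F)$, and this lower cover omits~$y$. Hence $\cl(F)$ has at least~$|F|$ lower covers.

The following lemma is essentially due to Ditor \cite[Lemma~5.1]{Ditor}. For $D=\es$, we call~$\cK'$ the \emph{trace} of~$\cK$ on~$Y$.

\begin{lemma}\label{L:Trace}
Let $\cK$ be a system on~$X$ which is a $k$-ladder, let $D,Y\subseteq X$ with~$D$ finite, and put $\cK':=\setm{A\cap Y}{D\subseteq A\in\cK}$.
\begin{enumerate}
\item The system~$\cK'$ is a $k$-ladder, and $\br\cK'\leq\br\cK$.
\item If $D\not\subseteq\cl(Y)$, then~$\cK'$ is a $(k-1)$-ladder, and $\br\cK'\leq\br\cK-1$.
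\end{enumerate}
\end{lemma}

\begin{proof}
A set independent for~$\cK'$ is independent for~$\cK$, and it stays so after adding a point of $D\setminus\cl(Y)$. This proves the assertions on breadth.

For $B\in\cK'$ put $B^*:=\cl(B\cup D)$, so that $B^*\cap Y=B$. If~$C$ is a lower cover of~$B$, then~$C^*$ is contained in a lower cover~$A$ of~$B^*$. As $D\subseteq A$, we have $B\not\subseteq A$, whence $C=A\cap Y$. So the lower covers of~$B$ are traces of those lower covers of~$B^*$ that contain~$D$. In case~(2), $\cl(B)$ is contained in a lower cover of~$B^*$, and that one does not contain~$D$.
\end{proof}

Taking for~$Y$ a set of cardinality~$\aleph_n$ in a system on~$\omega_{n+1}$, we obtain
 \begin{equation}\label{Eq:Down}
 b_{n+1}\geq b_n+1\quad\text{and}\quad\ell_{n+1}\geq\ell_n+1\,.
 \end{equation}

For a finite lattice~$Q$, we denote by $e(Q)$ the least~$k$ such that~$Q$ embeds into a $k$-ladder.

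\begin{lemma}\label{L:e}
Let $Q$ be a finite lattice and put $X:=Q\setminus\set{0}$.
\begin{enumerate}
\item The system~$\cQ$ of all sets $\setm{x\in X}{x\leq q}$, for $q\in Q$, is contained in a system~$\cR$ on~$X$ which is an $e(Q)$-ladder.
\item $e(\two\times Q)=e(Q)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). View~$Q$ as a subposet of an $e(Q)$-ladder, and take the trace on~$X$ of the system of principal ideals of that ladder.

(2). The product of~$\two$ and a $k$-ladder is a $(k+1)$-ladder. Conversely, let~$\psi$ embed $\two\times Q$ into a system~$\cK$ which is a $k$-ladder. Put $D:=\psi(1,0)$ and $Y:=\psi(0,1)$. Then $q\mapsto\psi(1,q)\cap Y$ embeds~$Q$ into the $(k-1)$-ladder~$\cK'$ of Lemma~\ref{L:Trace}.
\end{proof}

\section{Finite lattices of breadth two}\label{S:Finite}

We denote by $\widetilde H_i$ reduced simplicial homology with coefficients in~$\mathbb{Z}/2$, and by~$\overline{Q}$ the complex of all chains in $Q\setminus\set{0,1}$.

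\begin{lemma}\label{L:Homology}
Let $Q$ be a finite lattice with at least two elements. Then $\widetilde H_i(\overline{Q})=0$ for all $i\geq e(Q)-1$.
\end{lemma}

\begin{proof}
Let $X$ and~$\cR$ be as in Lemma~\ref{L:e}, and let~$\Delta$ be the complex of all subsets of~$X$ whose join is not~$1$. The maps $\sigma\mapsto\bigvee\sigma$ and $q\mapsto\setm{x\in X}{x\leq q}$ form an adjoint pair between the nonempty faces of~$\Delta$ and $Q\setminus\set{0,1}$. As comparable isotone maps are homotopic (cf. \cite[Section~10]{Bjor}), $\Delta$ is homotopy equivalent to~$\overline{Q}$.

A union of $j\geq1$ full simplices, possibly empty, has $\widetilde H_i=0$ for all $i\geq j-1$. This follows from the Mayer--Vietoris sequence by induction on~$j$.

Now~$\Delta$ is the union of the full simplices on the members of the lower subset $\cR\cap\Delta$ of~$\cR$. Add the simplices on the remaining members~$B$ of~$\cR$ one at a time, in order of size. The simplex on~$B$ meets the previous complex in the union of the simplices on the lower covers of~$B$, and there are at most~$e(Q)$ of these. By the Mayer--Vietoris sequence, each step is injective on~$\widetilde H_i$ for $i\geq e(Q)-1$. The last complex is the full simplex on~$X$, which is acyclic.
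\end{proof}

\begin{proposition}\label{P:Finite}
For each natural number~$k$ there is a finite lattice~$Q$ with $\br Q\leq2$ and $e(Q)=k$.
\end{proposition}

\begin{proof}
We iterate Danzer's construction (cf. \cite[Section~3]{DuSc}). Let~$\cQ$ be a system on a finite nonempty set~$S$, containing~$\es$ and all singletons. Let~$2^{\cQ}$ consist of~$\es$ and the subcubes
 \[
 [f,A]:=\setm{g\in\set{0,1}^S}{g\text{ agrees with }f\text{ outside }A}\,,
 \]
for $f\in\set{0,1}^S$ and $A\in\cQ$. As $[f,A]\cap[f,B]=[f,A\cap B]$, this is a system containing all singletons, and the interval above each singleton is isomorphic to~$\cQ$.

If $\br\cQ\leq2$, then $\br2^{\cQ}\leq2$. Indeed, three subcubes that meet pairwise have a common point, so they lie in one of these intervals. If two of them are disjoint, those two already give the intersection of all three.

Call a finite lattice \emph{thin of length~$n$} if all its maximal chains have length~$n$ and each interval of length two has exactly four elements. If~$\cQ$ is thin of length~$n$, then~$2^{\cQ}$ is thin of length $n+1$, because its members of height two are the two-point sets $[f,\set{s}]$.

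Starting from the powerset of a two-element set, we thus obtain, for each $n\geq2$, a thin system~$\cQ_n$ of length~$n$ and breadth at most two. The sum of all maximal chains is a nonzero top-dimensional cycle of~$\overline{\cQ}_n$, of dimension $n-2$. By Lemma~\ref{L:Homology}, $e(\cQ_n)\geq n$.

Take $n\geq k$ and delete the points underlying~$\cQ_n$ one by one, passing each time from a system~$\cQ$ to its trace~$\cQ'$. The breadth does not increase. As~$\cQ$ embeds into $\two\times\cQ'$, the value of~$e$ drops by at most one. It ends at~$0$, so it equals~$k$ at some stage.
\end{proof}

\begin{remark}
Proposition~\ref{P:Finite} is incompatible with the statement in~\cite{RuRu} that every intersection-closed class of VC-dimension~$d$ embeds into an extremal intersection-closed class of VC-dimension at most~$11d$. The construction given there does not preserve closure under intersections. Applied to the chain $\es\subset\set{1,2}\subset\set{1,2,3,4}$, it adds $\set{2,3,4}$ and $\set{1,2,4}$ but not $\set{2,4}$.
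\end{remark}

\section{Amalgamating countable systems}\label{S:Forcing}

Throughout Sections~\ref{S:Forcing}--\ref{S:Embed} we fix a Mahlo cardinal~$\kappa$ and parameters $3\leq b\leq\ell\leq\infty$. A system on a set of ordinals is \emph{segmented} if it contains all initial segments of its members. A property holds for \emph{almost all} members of a chain if it holds on a nonempty final segment.

\begin{definition}\label{D:P}
A \emph{condition} is a quadruple $p=(X_p,\cL_p,\cM_p,\cC_p)$, where
\begin{enumerate}
\item $X_p$ is an at most countable subset of~$\kappa$;
\item $\cL_p\subseteq\cM_p$ are segmented systems on~$X_p$;
\item $\br\cL_p\leq b$, and~$\cM_p$ is an $\ell$-ladder;
\item $\cC_p$ is a cofinal chain in~$\cL_p$.
\end{enumerate}
We write $q\leq p$ if $X_p\subseteq X_q$,
 \begin{align*}
 \setm{A\cap X_p}{A\in\cL_q}&=\cL_p\subseteq\cL_q\,,\\
 \setm{A\cap X_p}{A\in\cM_q}&=\cM_p\subseteq\cM_q\,,
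 \end{align*}
and $C\cap X_p\in\cC_p$ for almost all $C\in\cC_q$. We denote by~$\PP$ the resulting preordered set, and we put $\PP_\alpha:=\setm{p\in\PP}{X_p\subseteq\alpha}$.
\end{definition}

Observe that the principal ideals of~$\cL_p$ and~$\cM_p$ do not change when~$p$ is extended. The condition $p\res\alpha\in\PP_\alpha$ is obtained by intersecting~$X_p$ and all members of $\cL_p$, $\cM_p$, $\cC_p$ with~$\alpha$. Then $p\leq p\res\alpha$, and $p\leq r\in\PP_\alpha$ implies $p\res\alpha\leq r$.

A \emph{marked condition} is a pair $(p,W)$ with $p\in\PP$ and $W\in\cL_p$. We write
 \[
 (q,Z)\leq(p,W)\quad\text{if}\quad q\leq p\text{ and }Z\cap X_p=W\,,
 \]
and we put $(p,W)\res\alpha:=(p\res\alpha,W\cap\alpha)$. The remarks on restriction remain valid for marked conditions. Furthermore, $q\leq p$ implies $(q,W)\leq(p,W)$. A statement about marked conditions applies to conditions, by taking empty marks.

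\begin{lemma}\label{L:Match}
Let $r\leq p\res\alpha$ and $C_0\in\cC_p$. For almost all $D\in\cC_r$ there is $C\in\cC_p$ such that $C_0\subseteq C$ and $(r,D)\leq(p,C)\res\alpha$.
\end{lemma}

\begin{proof}
For almost all~$D$, the set $D\cap X_p\cap\alpha$ contains $C_0\cap\alpha$ and has the form $C'\cap\alpha$ with $C'\in\cC_p$. Take $C:=C_0\cup C'$.
\end{proof}

\begin{lemma}\label{L:Amalg}
Let $(p,W)$ be a marked condition and let $r\in\PP_\alpha$ with $r\leq p\res\alpha$. Let $\cY\subseteq\cZ$ be systems on a finite set~$Z^*$ such that
\begin{enumerate}
\item $\cY\subseteq\cL_r$ and $\br\cY\leq b-1$;
\item $\cZ\subseteq\cM_r$ and~$\cZ$ is an $(\ell-1)$-ladder;
\item $Z\cap X_p=W\cap\alpha$ for all $Z\in\cZ$.
\end{enumerate}
Then there is $q\leq p,r$, with $X_q=X_p\cup X_r$ and $r\leq q\res\alpha$, such that $W\cup Y\in\cL_q$ for all $Y\in\cY$ and $W\cup Z\in\cM_q$ for all $Z\in\cZ$.
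\end{lemma}

\begin{proof}
By Lemma~\ref{L:Match}, there are a sequence $D_1\subseteq D_2\subseteq\cdots$ listing a final segment of~$\cC_r$ and a cofinal sequence $\famm{C_n}{n\geq1}$ in~$\cC_p$ such that $Z^*\subseteq D_1$, $W\subseteq C_1$, and $C_n\cap\alpha=D_n\cap X_p$ for all~$n$. Replacing~$C_n$ by $C_1\cup\dots\cup C_n$, we may assume that $C_1\subseteq C_2\subseteq\cdots$. Put $U_0:=W\cup Z^*$ and $U_n:=C_n\cup D_n$ for $n\geq1$. The family
 \[
 \cU:=\setm{W\cup Z}{Z\in\cZ}\cup\setm{U_n}{n<\omega}
 \]
is closed under intersections. Let~$\cM_q$ consist of the members of $\cM_p\cup\cM_r$, which we call \emph{old}, and of all initial segments of members of~$\cU$. Define~$\cL_q$ in the same way from $\cL_p$, $\cL_r$, and~$\cY$. Put $\cC_q:=\setm{U_n}{n\geq1}$.

The traces of $W\cup Z$ on~$X_p$ and on~$X_r$ are~$W$ and~$Z$, and those of~$U_n$ are~$C_n$ and~$D_n$. Hence every member of~$\cM_q$ has its traces in~$\cM_p$ and in~$\cM_r$. It follows that~$\cM_q$ is a segmented system, in which the old sets keep their principal ideals. The same holds for~$\cL_q$. It only remains to verify Definition~\ref{D:P}(3).

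Let $B\in\cM_q$ be a set which is not old, and put $x:=\max B$. Then $x\geq\alpha$, and $B=U\cap(x+1)$ for the least $U\in\cU$ containing~$B$. A member of~$\cM_q$ properly contained in~$B$ is contained in one of the following proper subsets of~$B$, all of which belong to~$\cM_q$:
 \[
 B\setminus\set{x}\,,\qquad B\cap X_p\,,\qquad
 U'\cap(x+1)\quad\text{for }U'\in\cU\text{ with }U'\subsetneq U\,.
 \]
If $U\not\subseteq U_0$, then there is a largest such~$U'$, so~$B$ has at most three lower covers. If~$U$ is the least member of~$\cU$, then~$B$ has at most two. In the remaining case, $U=W\cup Z$ with~$Z$ not least in~$\cZ$. Put $W':=W\cap(x+1)=B\cap X_p$. Each lower cover of~$B$ other than $B\setminus\set{x}$ then has the form $W'\cup Z'$, where~$Z'$ is a lower cover of~$Z$ in~$\cZ$. Thus~$\cM_q$ is an $\ell$-ladder.

The same description applies to~$\cL_q$. Let~$F$ be independent for~$\cL_q$, with closure~$B$. If~$B$ is old or has at most three lower covers, then $|F|\leq b$. Otherwise $B=W'\cup Y$ with $Y\in\cY$, as above. We have $x\in F$, because $B\setminus\set{x}\in\cL_q$. For each $y\in F\setminus\set{x}$, some lower cover $W'\cup Y_y$ of~$B$ contains $F\setminus\set{y}$ and omits~$y$. So $F\setminus\set{x}$ is disjoint from~$W'$, and the sets~$Y_y$ show that it is independent for~$\cY$. Again $|F|\leq b$.
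\end{proof}

The case where $\cY=\cZ$ has one element gives the following.

\begin{corollary}\label{C:Amalg}
Let $(r,Z)\leq(p,W)\res\alpha$. Then there is a common extension $(q,W')$ of $(p,W)$ and $(r,Z)\res\alpha$ such that
 \[
 X_q\subseteq X_p\cup X_r\,,\qquad r\leq q\res\alpha\,,\qquad W'\cap\alpha=Z\cap\alpha\,.
 \]
\end{corollary}

In particular, $\PP_\alpha$ is a complete suborder of~$\PP$, and $p\res\alpha$ is a reduction of~$p$ to it. For a generic filter~$G$ we put $G_\alpha:=G\cap\PP_\alpha$. If~$\dot S$ is a $\PP_\alpha$-name and~$a$ is an ordinal, then $p\Vdash a\in\dot S$ if{f} $p\res\alpha\Vdash a\in\dot S$.

Fix an enumeration of each countable subset of~$\kappa$. Given conditions $p_0\geq p_1\geq\cdots$, we say that a finite set~$Z$ is \emph{$n$-good} if, for each $j\leq n$, the set $Z\cap X_{p_j}$ belongs to~$\cC_{p_j}$ and contains the first~$n$ elements of~$X_{p_j}$. This depends only on $p_0,\dots,p_n$ and on $Z\cap X_{p_n}$. For every $q\leq p_n$, almost all members of~$\cC_q$ are $n$-good.

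\begin{lemma}\label{L:Fusion}
Let $p_0\geq p_1\geq\cdots$, and let $Z_n\in\cL_{p_{n+1}}$ be $n$-good for each~$n$. Every infinite subset of~$\omega$ has an infinite subset~$J$ on which the sets~$Z_n$ increase weakly. For any such~$J$,
 \[
 \Bigl(\bigcup_nX_{p_n},\ \bigcup_n\cL_{p_n},\ \bigcup_n\cM_{p_n},\ \setm{Z_n}{n\in J}\Bigr)
 \]
is a condition below all the~$p_n$. In particular, $\PP$ is countably closed.
\end{lemma}

\begin{proof}
Each finite subset of $\bigcup_nX_{p_n}$ is contained in all but finitely many~$Z_n$. This yields~$J$ and shows that the chain is cofinal. The bounds on breadth and on lower covers pass to the unions, because they are computed in principal ideals. Finally, $Z_n\cap X_{p_j}\in\cC_{p_j}$ for all $n\geq j$.
\end{proof}

\section{Fans of conditions}\label{S:Fans}

In this section, $\theta\leq\kappa$ is an inaccessible cardinal.

\begin{definition}
A \emph{$\theta$-fan} is a family $\famm{(t_a,z_a)}{a\in E}$ of marked conditions of~$\PP_\theta$, indexed by an unbounded subset~$E$ of~$\theta$, which has a \emph{limit}. By this we mean a marked condition $(\bar t,\bar z)$ of~$\PP_\theta$ such that, for each $\beta<\theta$,
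 \[
 (t_a,z_a)\res\beta=(\bar t,\bar z)\res\beta\quad\text{for all large enough }a\in E\,.
 \]
We omit the marks when they are empty.
\end{definition}

\begin{lemma}\label{L:Fan}\hfill
\begin{enumerate}
\item Every family of marked conditions of~$\PP_\theta$, indexed by an unbounded subset of~$\theta$, has a subfamily which is a $\theta$-fan.
\item If all members of a $\theta$-fan extend a given marked condition, then so does the limit.
\item A marked condition of~$\PP$ that extends the limit of a $\theta$-fan is compatible with $(t_a,z_a)$ for all large enough~$a$. Hence~$\bar t$ forces that $\setm{a\in E}{t_a\in\dot G}$ is unbounded in~$\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $\famm{a(\eta)}{\eta<\theta}$ enumerate the index set increasingly. For~$\eta$ of cofinality~$\omega_1$, the set $X_{t_{a(\eta)}}\cap\eta$ is bounded in~$\eta$. By Fodor's Lemma and the inaccessibility of~$\theta$, the restriction $(t_{a(\eta)},z_{a(\eta)})\res\eta$ is constant on a stationary set.

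(2). Restrict to an ordinal $\beta<\theta$ which bounds the domains of the given condition and of~$\bar t$.

(3). Let $(r,Z)\leq(\bar t,\bar z)$, and choose $\beta<\theta$ with $X_r\cap\theta\subseteq\beta$. For large~$a$ we have $(r,Z)\leq(t_a,z_a)\res\beta$. By Corollary~\ref{C:Amalg}, $(t_a,z_a)$ and $(r,Z)\res\beta=(r,Z)\res\theta$ have a common extension in~$\PP_\theta$. By the same corollary, that extension is compatible with $(r,Z)$.
\end{proof}

\begin{proposition}\label{P:Generic}
The forcing~$\PP$ has the $\kappa$-chain condition and forces $\kappa=\omega_2$. It adds a lower finite lattice of breadth at most~$b$ and an $\ell$-ladder, both of cardinality~$\aleph_2$.
\end{proposition}

\begin{proof}
Any family of~$\kappa$ conditions contains a $\kappa$-fan. A member with large index extends the limit, so it is compatible with some later member. This proves the chain condition. By Lemma~\ref{L:Fusion}, $\omega_1$ is preserved.

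For each $\beta<\kappa$, the conditions~$p$ with $\beta\in X_p$ are dense. Indeed, if $\beta\notin X_p$, use Corollary~\ref{C:Amalg} to amalgamate $p\res\beta$ with a condition on~$\set{\beta}$, and then to amalgamate the result with~$p$. So, for generic~$G$, the unions $\cL:=\bigcup_{p\in G}\cL_p$ and $\cM:=\bigcup_{p\in G}\cM_p$ are systems on~$\kappa$. The first has breadth at most~$b$ and the second is an $\ell$-ladder.

Let $\omega_1\leq\gamma<\beta<\kappa$, and let $(p,W)$ be a marked condition with $\gamma,\beta\in W$. Pick $\xi\in\omega_1\setminus X_p$, and $r\leq p\res\omega_1$ in~$\PP_{\omega_1}$ with $\xi\in X_r$. Let~$q$ be the condition built in the proof of Lemma~\ref{L:Amalg} for $\cY=\cZ=\set{W\cap\omega_1}$. A member of~$\cL_q$ containing both~$\xi$ and~$\beta$ is not old. It is thus an initial segment of a superset of~$W$, so it contains~$\gamma$. By density, $\beta\setminus\omega_1$ is covered by the closures in~$\cL$ of the sets $\set{\xi,\beta}$, for $\xi<\omega_1$. Hence $|\beta|=\aleph_1$ in $\xV[G]$.
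\end{proof}

\section{Mutually generating sets}\label{S:Mutual}

Finite breadth forces any long enough list of sets to contain, after shrinking, two blocks that generate each other. Moreover, this property survives further shrinking. We think of the members of~$\cS_j$ below as the large sets of type~$j$.

\begin{lemma}\label{L:Mutual}
Let $\cK$ be a system on~$X$ of finite breadth~$d$, put $N:=2^{d+1}$, and let~$\cS_j$, for $j<N$, be nonempty families of subsets of~$X$. Then there are sets $S_j\in\cS_j$, a finite set $u\subseteq X$, and nonempty intervals $J^-,J^+$ of~$N$ with $\max J^-<\min J^+$, such that the set $I:=\bigcup_{j\in J^-}S_j$ has the following properties:
\begin{enumerate}
\item $S_j\subseteq\cl(u\cup I)$ for each $j\in J^+$;
\item $I\subseteq\cl\bigl(u\cup\bigcup_{j\in J^+}S'_j\bigr)$ whenever $S'_j\in\cS_j$ and $S'_j\subseteq S_j$ for all $j\in J^+$.
\end{enumerate}
\end{lemma}

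\begin{proof}
To \emph{shrink} $S_j\in\cS_j$ means to replace it by a subset belonging to~$\cS_j$. Given $\famm{S_j}{j<N}$, a set $Y\subseteq N$, and $i\in N\setminus Y$, write $Y\vdash i$ if there is a finite $u\subseteq X$ such that
 \[
 S_i\subseteq\cl\Bigl(u\cup\bigcup_{j\in Y}S'_j\Bigr)\quad
 \text{for all shrinkings }S'_j\text{ of }S_j\ (j\in Y)\,.
 \]
Shrinking the sets~$S_j$ can only enlarge the finite relation~$\vdash$. Choose them so that it is maximal; then no further shrinking changes it. The map $Y\mapsto\overline{Y}:=Y\cup\setm{i}{Y\vdash i}$ is isotone. It is also idempotent: if $\overline{Y}\vdash i$, take $S'_j=S_j$ for $j\in\overline{Y}\setminus Y$ to see that $Y\vdash i$.

We claim that there are no indices $i_0,\dots,i_d$ with $i_k\notin\overline{\set{i_{k+1},\dots,i_d}}$ for all $k\leq d$. Otherwise we choose points $a_0,\dots,a_d$ in this order. At step~$k$, as $\set{i_{k+1},\dots,i_d}\nvdash i_k$, we can shrink $S_{i_{k+1}},\dots,S_{i_d}$ and find $a_k\in S_{i_k}$ outside the closure of
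 \[
 \set{a_0,\dots,a_{k-1}}\cup S_{i_{k+1}}\cup\dots\cup S_{i_d}\,.
 \]
The $d+1$ points so obtained are distinct and independent, a contradiction.

Now start with the interval $J_0:=N$. If the two halves of~$J_k$ have different closures, let~$J_{k+1}$ be a half whose closure is properly contained in~$\overline{J_k}$, and pick $i_k\in\overline{J_k}\setminus\overline{J_{k+1}}$. By the claim, this cannot be done for all $k\leq d$. So the halves $J^-$ and~$J^+$ of some~$J_k$ have the same closure. Then $J^-\vdash j$ for all $j\in J^+$, and $J^+\vdash j$ for all $j\in J^-$. Let~$u$ be the union of the witnesses.
\end{proof}

\section{Unavoidable finite lattices}\label{S:Embed}

In this section, $Q$ is a finite lattice with
 \[
 \br Q\leq b-1\quad\text{and}\quad e(Q)\leq\ell-1\,.
 \]
By Lemma~\ref{L:e}, there are systems $\cQ\subseteq\cR$ on a set $[m-1]$ such that $\cQ\cong Q$ and~$\cR$ is an $(\ell-1)$-ladder. Let~$\cP$ consist of all initial segments of the sets $A\cup\set{m}$, for $A\in\cQ$, and define~$\cP'$ likewise from~$\cR$. Then $\two\times Q$ embeds into~$\cP$. For $j\in[m]$ put
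 \[
 \cP_j:=\setm{A\subseteq[j-1]}{A\cup\set{j}\in\cP}\,,
 \]
and define~$\cP'_j$ likewise. By Lemma~\ref{L:Trace}(1), $\cP_j\subseteq\cP'_j$ are systems on $[j-1]$, the first has breadth at most $b-1$, and the second is an $(\ell-1)$-ladder.

\begin{lemma}\label{L:Pattern}
Let $\famm{(t_a,z_a)}{a\in E}$ be a $\theta$-fan, and let $(r,Z)$, with $r\in\PP_\theta$, extend its limit $(\bar t,\bar z)$. Then there is an unbounded $E_0\subseteq E$ with the following property. For all $a_1<\dots<a_m$ in~$E_0$ there is $s\in\PP_\theta$ below $r,t_{a_1},\dots,t_{a_m}$ such that, for each $A\in\cP$, the set
 \[
 Z_A:=Z\cup\bigcup_{j\in A}z_{a_j}
 \]
belongs to~$\cL_s$, and $(s,Z_A)$ extends $(r,Z)$ and all $(t_{a_j},z_{a_j})$ with $j\in A$.
\end{lemma}

\begin{proof}
Choose~$E_0$ so that for each $a\in E_0$ we have $(t_a,z_a)\res\beta_a=(\bar t,\bar z)$, for some $\beta_a<\theta$ bounding~$X_r$ and all~$X_{t_c}$ with $c\in E_0\cap a$. The sets $X_r,X_{t_{a_1}},\dots,X_{t_{a_m}}$ then meet pairwise in~$X_{\bar t}$, and all the marks have trace~$\bar z$ there. Hence, for any $A\subseteq[m]$, we have $Z_A\cap X_r=Z$, while $Z_A\cap X_{t_{a_j}}$ is~$z_{a_j}$ if $j\in A$ and~$\bar z$ otherwise.

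Put $s_0:=r$. We construct $s_j\leq s_{j-1},t_{a_j}$, with domain $X_{s_{j-1}}\cup X_{t_{a_j}}$, such that for $A\subseteq[j]$ we have $Z_A\in\cL_{s_j}$ if $A\in\cP$, and $Z_A\in\cM_{s_j}$ if $A\in\cP'$. To do so, apply Lemma~\ref{L:Amalg} to $(t_{a_j},z_{a_j})$ and $s_{j-1}$, with $\alpha:=\beta_{a_j}$ and
 \[
 \cY:=\setm{Z_A}{A\in\cP_j}\,,\qquad\cZ:=\setm{Z_A}{A\in\cP'_j}\,.
 \]
These systems are isomorphic to the traces of~$\cP_j$ and~$\cP'_j$ on $\setm{i\in[j-1]}{z_{a_i}\neq\bar z}$, so they satisfy the hypotheses. Take $s:=s_m$.
\end{proof}

\begin{theorem}\label{T:Embed}
Let $Q$ be a finite lattice with $\br Q\leq b-1$ and $e(Q)\leq\ell-1$. Then~$\PP$ forces that $\two\times Q$ embeds into every lower finite lattice of cardinality~$\aleph_2$.
\end{theorem}

From a counterexample we shall produce a condition forcing that some finite set has infinite closure. Two finite teams of conditions take turns in adding points to that closure. Their members only have to be compatible below certain inaccessible cardinals, because their upper parts can be separated at the end by reflection. The difficulty is to keep them compatible after~$\omega$ turns, which requires cofinally many common marks. The omission of~$\cP$ is what lets the closure go on growing after a mark has been fixed.

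\begin{proof}
Suppose that the conclusion fails in $\xV[G]$. Then there is a system~$\cK$ on~$\kappa$ into which~$\cP$ does not embed. As~$\two^m$ does not embed either, $\cK$ has finite breadth $d\geq1$. Fix a name for~$\cK$ which every condition forces to be a system on~$\kappa$. From now on, $\cl$ refers to this system. In~$\xV$, put
 \[
 R:=\setm{(p,v,a)\in\PP\times[\kappa]^{<\omega}\times\kappa}{p\Vdash a\in\cl(v)}\,.
 \]
As~$\kappa$ is Mahlo, there are $2^{d+1}$ inaccessible cardinals $\theta<\kappa$ such that
 \begin{equation}\label{Eq:Elem}
 V_\theta\text{ is an elementary substructure of }(V_\kappa,\in,\PP,\leq,R)\,.
 \end{equation}
Call a set \emph{$\theta$-large} if it is an unbounded subset of~$\theta$ and belongs to $\xV[G_\theta]$. Apply Lemma~\ref{L:Mutual} in $\xV[G]$ to the families of $\theta$-large sets, listed by increasing~$\theta$. We obtain a finite nonempty set~$\Theta$ of these cardinals, an ordinal $\mu<\min\Theta$, a finite set $u\subseteq\kappa$, a $\PP_\mu$-name~$\dot I$ for a subset of~$\mu$, $\PP_\theta$-names~$\dot S_\theta$ for $\theta\in\Theta$, and a condition~$r_*$ which forces the following statements.
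\begin{itemize}
\item[(K1)] For each $\theta\in\Theta$, the set $\dot S_\theta$ is $\theta$-large and contained in $\cl(u\cup\dot I)$.
\item[(K2)] If $S'_\theta\subseteq\dot S_\theta$ is $\theta$-large for each $\theta\in\Theta$, then $\dot I\subseteq\cl\bigl(u\cup\bigcup_\theta S'_\theta\bigr)$.
\item[(K3)] Every independent set has at most~$d$ elements.
\item[(K4)] For all $a_1,\dots,a_m<\kappa$ there are $A\in\cP$ and $k\in[m]\setminus A$ such that $a_k\in\cl(\setm{a_j}{j\in A})$.
\end{itemize}
Here (K4) holds because $A\mapsto\cl(\setm{a_j}{j\in A})$ is not an embedding of~$\cP$. The rest of the proof takes place in~$\xV$.

A \emph{supply over~$r$} is a family of $\theta$-fans $\famm{t^\theta_a}{a\in E_\theta}$, one for each $\theta\in\Theta$, such that~$r$ extends each limit~$\bar t^\theta$ and $t^\theta_a\Vdash a\in\dot S_\theta$ for all $a\in E_\theta$.

\begin{claim}\label{Cl:Draw}
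Let $\famm{t^\theta_a}{\theta\in\Theta,\ a\in E_\theta}$ be a supply over $r\leq r_*$, and let~$v$ be a finite set with $r\Vdash v\subseteq\dot I$. Then there are $r'\leq r$ and sets $F_\theta\subseteq E_\theta$, with $1\leq|F_\theta|\leq d$, such that $r'\Vdash v\subseteq\cl\bigl(u\cup\bigcup_\theta F_\theta\bigr)$ and
 \[
 r'\leq t^\theta_a\,,\quad X_{t^\theta_a}\cap X_r=X_{\bar t^\theta}\,,\quad
 a\in X_{r'}\setminus X_r\,,\qquad\text{for all }a\in F_\theta\,.
 \]
\end{claim}

\begin{cproof}
After discarding a bounded part of~$E_\theta$, we have $a\notin X_r$ and $X_{t^\theta_a}\cap X_r=X_{\bar t^\theta}$ for all $a\in E_\theta$. By Lemma~\ref{L:Fan}(3), $r$ forces that $S'_\theta:=\setm{a\in E_\theta}{t^\theta_a\in\dot G}$ is a $\theta$-large subset of~$\dot S_\theta$. By (K2) and (K3), it forces that~$v$ lies in the closure of~$u$ together with at most~$d$ points of $\bigcup_\theta S'_\theta$. Add one point from each~$S'_\theta$ that is not represented among them. Extend~$r$ so as to decide all these points, to lie below the corresponding~$t^\theta_a$, and to have the points in its domain.
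\end{cproof}

Put $\Gamma:=\Theta\times[dm]$, and denote by $\theta(i)$ the first coordinate of $i\in\Gamma$. A \emph{team} is a family $\vec q=\famm{q^i}{i\in\Gamma}$ of conditions below~$r_*$, not necessarily compatible with each other. A condition~$r$ \emph{supports}~$\vec q$ if $r\leq q^i\res\theta(i)$ for all~$i$. An \emph{offer} of~$\vec q$ over~$r$ consists of
\begin{itemize}
\item a finite set $v\subseteq\mu$, the \emph{premise}, such that $r\Vdash v\subseteq\dot I$;
\item a supply $\famm{t^\theta_a}{\theta\in\Theta,\ a\in E_\theta}$ over~$r$;
\item conditions $q^i[a]\leq q^i$, for $i\in\Gamma$ and $a\in E_{\theta(i)}$, such that
 \[
 t^{\theta(i)}_a\leq q^i[a]\res\theta(i)\quad\text{and}\quad q^i[a]\Vdash a\in\cl(u\cup v)\,.
 \]
\end{itemize}
An offer over~$r$ is also an offer over every extension of~$r$.

\begin{claim}\label{Cl:Offer}
A team supported by $r\leq r_*$ has an offer over some extension of~$r$.
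\end{claim}

\begin{cproof}
We treat the members~$\theta$ of~$\Theta$ one after the other, extending~$r$ each time. By (K1) and Lemma~\ref{L:Fan}(1), there is a $\theta$-fan of conditions $t_a\leq r\res\theta$ with $t_a\Vdash a\in\dot S_\theta$. We modify it once for each~$i$ with $\theta(i)=\theta$.

The current limit satisfies $\bar t\leq r\res\theta\leq q^i\res\theta$, so it is compatible with~$q^i$. By Lemma~\ref{L:Fan}(3) and (K1), for all large~$a$ there are $q^i[a]\leq q^i,t_a$ and a finite set $v^i\subseteq\mu$ such that~$q^i[a]$ forces $v^i\subseteq\dot I$ and $a\in\cl(u\cup v^i)$. As $\mu<\theta$, the same~$v^i$ works for unboundedly many~$a$. Keep only those~$a$, replace~$t_a$ by $q^i[a]\res\theta$, and pass to a subfamily which is a fan. The conditions~$t_a$ have become stronger, so what was arranged for earlier indices is preserved.

In the end every~$t_a$ forces $v^i\subseteq\dot I$ for all these~$i$. So does the limit, which agrees with some~$t_a$ below~$\mu$. Replace~$r$ by a common extension of~$r$ and the limit. When all~$\theta$ have been treated, take $v:=\bigcup_{i\in\Gamma}v^i$ as the premise.
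\end{cproof}

The next claim is the only place where (K4) is used. It replaces a marked fan by a fan whose points can be generated from the original ones, without the marks entering its members outside their common part.

\begin{claim}\label{Cl:Clean}
Let $\theta\in\Theta$, let $\famm{(t_a,z_a)}{a\in E}$ be a $\theta$-fan, and let $(r,Z)$ extend its limit, with $r\leq r_*$. Then there are $(r',Z')\leq(r,Z)$ and a $\theta$-fan $\famm{s_a}{a\in E'}$, with $E'\subseteq E$, $s_a\leq t_a$, and limit $\bar s\geq r'$, such that the following holds.
\begin{itemize}
\item[$(*)$] Let $a\in E'$ and $(r'',Z'')\leq(r',Z')$, with $r''\leq s_a$ and $Z''\cap X_{s_a}\subseteq X_{\bar s}$. Then there is $F\subseteq E$, with $1\leq|F|\leq m$, such that some common extension of $(r'',Z'')$ and all $(t_c,z_c)$, for $c\in F$, forces $a\in\cl(F)$.
\end{itemize}
\end{claim}

\begin{cproof}
Apply Lemma~\ref{L:Pattern} to the fan and to $(r,Z)\res\theta$. For each increasing $m$-tuple~$\vec a$ from~$E_0$, the condition~$s$ given by that lemma is compatible with~$r$. By (K4), there are $A\in\cP$ and $k\notin A$ such that some extension $s(\vec a)$ of~$s$ forces $a_k\in\cl(\setm{a_j}{j\in A})$. By~\eqref{Eq:Elem}, we may take $s(\vec a)\in\PP_\theta$. Give~$\vec a$ the color $(A,k)$.

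Take an ultrafilter on~$E_0$ containing all nonempty final segments. One color class, say that of $(A,k)$, belongs to its $m$-fold Fubini power. So we can fix $a_1<\dots<a_{k-1}$ and an unbounded $E'\subseteq E_0$ such that, for all $a\in E'$ and $\gamma<\theta$, there is a tuple
 \[
 \vec a=(a_1,\dots,a_{k-1},a,a_{k+1},\dots,a_m)
 \]
of color $(A,k)$ with $a_j>\gamma$ for all $j>k$. Denote by $(s_{a,\gamma},y_{a,\gamma})$ the corresponding marked condition $(s(\vec a),Z_A)$. Put
 \[
 y:=(Z\cap\theta)\cup\bigcup\famm{z_{a_j}}{j\in A,\ j<k}\,.
 \]
This set depends neither on~$a$ nor on~$\gamma$. For each $\beta<\theta$ we have $z_c\cap\beta\subseteq Z$ for all large~$c$, and so $y_{a,\gamma}\cap\beta=y\cap\beta$ for all large~$\gamma$.

Hence, by Lemma~\ref{L:Fan}, for each $a\in E'$ some subfamily of $\famm{(s_{a,\gamma},y_{a,\gamma})}{\gamma<\theta}$ is a fan whose limit has the form $(s_a,y)$, with $s_a\leq t_a$ and $(s_a,y)\leq(r,Z)\res\theta$. Shrink~$E'$ so that the pairs $(s_a,y)$ form a fan in their turn. Its limit $(\bar s,y)$ extends $(r,Z)\res\theta$. Let $(r',Z')$ be a common extension of $(\bar s,y)$ and $(r,Z)$.

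Under the hypotheses of~$(*)$ we have $Z''\cap X_{\bar s}=y\subseteq X_{s_a}$, thus $Z''\cap X_{s_a}=y$. This means that $(r'',Z'')\leq(s_a,y)$. By Lemma~\ref{L:Fan}(3), $(r'',Z'')$ is compatible with some $(s_{a,\gamma},y_{a,\gamma})$. Take $F:=\setm{a_j}{j\in A}$, for the corresponding tuple. If this set is empty, add a point to it by applying Lemma~\ref{L:Fan}(3) to the original fan.
\end{cproof}

Say that a team~$\vec q$ \emph{derives}~$F$ from~$v$ if for each $a\in F$ there is $i\in\Gamma$ such that $a<\theta(i)$ and $q^i\Vdash a\in\cl(u\cup v)$.

\begin{claim}\label{Cl:Rounds}
There are decreasing sequences $\famm{r_n}{n<\omega}$, $\famm{q^i_n}{n<\omega}$, and $\famm{p^i_n}{n<\omega}$ below~$r_*$, for $i\in\Gamma$, together with finite sets $v_n,w_n\subseteq\mu$ and $F_n,H_n\subseteq\kappa$, such that the following hold for all~$n$.
\begin{itemize}
\item[(R1)] The condition~$r_n$ supports~$\vec q_n$ and~$\vec p_n$, and~$\vec q_n$ has an offer over~$r_n$ with premise~$v_n$.
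\item[(R2)] There are $Z_n\in\cL_{r_{n+1}}$, $W^i_n\in\cL_{q^i_{n+1}}$, and $U^i_n\in\cL_{p^i_{n+1}}$, each $n$-good for its sequence, with $W^i_n\cap\theta(i)=U^i_n\cap\theta(i)=Z_n\cap\theta(i)$.
\item[(R3)] The team~$\vec q_{n+1}$ derives~$F_n$ from~$v_n$, and~$\vec p_{n+1}$ derives~$H_n$ from~$w_n$.
\item[(R4)] The condition~$r_{n+1}$ forces $w_n\subseteq\cl(u\cup F_n)$ and $v_{n+1}\subseteq\cl(u\cup H_n)$.
\item[(R5)] $\es\neq H_n\subseteq X_{r_{n+1}}\setminus X_{r_n}$.
\end{itemize}
\end{claim}

\begin{cproof}
Put $q^i_0:=p^i_0:=r_*$, and obtain~$r_0$ and~$v_0$ from Claim~\ref{Cl:Offer}. Suppose that (R1) holds for~$n$. Let the offer of~$\vec q_n$ consist of~$v_n$, the fans $\famm{t^\theta_a}{a\in E_\theta}$, and the conditions $q^i_n[a]$. Whenever an index~$i$ is present, we write~$\theta$ for~$\theta(i)$.

\smallskip\noindent\emph{Step 1: choosing marks.}
We may assume that each~$\bar t^\theta$ is a restriction of every~$t^\theta_a$. Fix~$\theta$ and $a\in E_\theta$. By Lemma~\ref{L:Match}, for almost all $z^\theta_a\in\cC_{t^\theta_a}$ there are $n$-good marks~$W^i[a]$ such that
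 \begin{equation}\label{Eq:Marks}
 (t^\theta_a,z^\theta_a)\leq(q^i_n[a],W^i[a])\res\theta\quad\text{whenever }\theta(i)=\theta\,.
 \end{equation}
By the same lemma, for almost all $Y_0\in\cC_{r_n}$ such a set~$z^\theta_a$ can be chosen with the same trace on~$X_{\bar t^\theta}$ as~$Y_0$. The chain~$\cC_{r_n}$ has only countably many final segments. So, after shrinking~$E_\theta$, the same nonempty final segment works for all $a\in E_\theta$.

Choose an $n$-good $Y_0\in\cC_{r_n}$ lying in these final segments for all $\theta\in\Theta$. By Lemma~\ref{L:Match} once more, we may take it so large that there are $n$-good marks~$T^i_0$ with
 \[
 (r_n,Y_0)\leq(p^i_n,T^i_0)\res\theta\quad\text{for all }i\in\Gamma\,.
 \]
Fix the corresponding $z^\theta_a$ and~$W^i[a]$. Then each $\famm{(t^\theta_a,z^\theta_a)}{a\in E_\theta}$ is a $\theta$-fan, and $(r_n,Y_0)$ extends its limit.

\smallskip\noindent\emph{Step 2: changing the supply.}
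Apply Claim~\ref{Cl:Clean} to these fans, one after the other. We obtain $(\rho_1,Y_1)\leq(r_n,Y_0)$ and a supply $\famm{s^\theta_a}{\theta\in\Theta,\ a\in E'_\theta}$ over~$\rho_1$, such that~$(*)$ holds below $(\rho_1,Y_1)$ for every~$\theta$.

\smallskip\noindent\emph{Step 3: the second team makes an offer.}
By Corollary~\ref{C:Amalg}, there are $(\tilde p^i,T^i_1)\leq(p^i_n,T^i_0)$ with $\rho_1\leq\tilde p^i\res\theta$ and
 \begin{equation}\label{Eq:T1}
 T^i_1\cap\theta=Y_1\cap\theta\,.
 \end{equation}
By Claim~\ref{Cl:Offer}, the team $\famm{\tilde p^i}{i\in\Gamma}$ has an offer over some $\rho_2\leq\rho_1$. Denote its premise by~$w_n$, the members of its supply by~$\tau^\theta_a$, and its conditions by $\tilde p^i[a]$.

\smallskip\noindent\emph{Step 4: the first team generates~$w_n$.}
Apply Claim~\ref{Cl:Draw} to~$\rho_2$, $w_n$, and the supply of Step~2. We obtain $\rho_3\leq\rho_2$ and sets $D_\theta\subseteq E'_\theta$, with $1\leq|D_\theta|\leq d$, such that~$\rho_3$ forces $w_n\subseteq\cl\bigl(u\cup\bigcup_\theta D_\theta\bigr)$. For $a\in D_\theta$ we have $\rho_3\leq s^\theta_a$ and
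 \[
 Y_1\cap X_{s^\theta_a}\subseteq X_{\rho_2}\cap X_{s^\theta_a}=X_{\bar s^\theta}\,.
 \]
As $X_{s^\theta_a}\subseteq X_{\rho_3}$, every extension of $(\rho_3,Y_1)$ satisfies the hypotheses of~$(*)$ for~$a$. Apply~$(*)$ to all these points in succession. This gives $(\rho_4,Z_n)\leq(\rho_3,Y_1)$ and sets $F^\theta\subseteq E_\theta$, with $1\leq|F^\theta|\leq dm$, such that $(\rho_4,Z_n)\leq(t^\theta_c,z^\theta_c)$ for all $c\in F^\theta$, and~$\rho_4$ forces $w_n\subseteq\cl(u\cup F_n)$ for $F_n:=\bigcup_\theta F^\theta$.

List~$F^\theta$, possibly with repetitions, as $\famm{c(i)}{\theta(i)=\theta}$. By~\eqref{Eq:Marks} and Corollary~\ref{C:Amalg}, there are
 \[
 (q^i_{n+1},W^i_n)\leq\bigl(q^i_n[c(i)],W^i[c(i)]\bigr)
 \]
with $\rho_4\leq q^i_{n+1}\res\theta$ and $W^i_n\cap\theta=Z_n\cap\theta$. The team~$\vec q_{n+1}$ derives~$F_n$ from~$v_n$.

\smallskip\noindent\emph{Step 5: the first team makes a new offer.}
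By Claim~\ref{Cl:Offer}, $\vec q_{n+1}$ has an offer over some $\rho_5\leq\rho_4$. Let~$v_{n+1}$ be its premise.

\smallskip\noindent\emph{Step 6: the second team generates~$v_{n+1}$.}
Apply Claim~\ref{Cl:Draw} to~$\rho_5$, $v_{n+1}$, and the supply of Step~3. We obtain $r_{n+1}\leq\rho_5$ and sets~$H^\theta$ whose union~$H_n$ satisfies (R4) and (R5). List~$H^\theta$ as $\famm{h(i)}{\theta(i)=\theta}$. We verify that
 \begin{equation}\label{Eq:Last}
 (r_{n+1},Z_n)\leq(\tilde p^i[h],T^i_1)\res\theta\,,\quad\text{where }h:=h(i)\,.
 \end{equation}
First, $r_{n+1}\leq\tau^\theta_h\leq\tilde p^i[h]\res\theta$. Next, $Z_n\subseteq X_{\rho_5}$ and $X_{\tau^\theta_h}\cap X_{\rho_5}=X_{\bar\tau^\theta}\subseteq X_{\rho_2}$. Therefore
 \[
 Z_n\cap X_{\tilde p^i[h]}\cap\theta\subseteq Z_n\cap X_{\tau^\theta_h}
 \subseteq Z_n\cap X_{\rho_2}\cap\theta=Y_1\cap\theta\,.
 \]
By~\eqref{Eq:T1}, the last set equals $T^i_1\cap\theta$, so it is contained in the first. This proves~\eqref{Eq:Last}.

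Corollary~\ref{C:Amalg} now gives $(p^i_{n+1},U^i_n)\leq(\tilde p^i[h(i)],T^i_1)$ with $r_{n+1}\leq p^i_{n+1}\res\theta$ and $U^i_n\cap\theta=Z_n\cap\theta$. The team~$\vec p_{n+1}$ derives~$H_n$ from~$w_n$.

Extending a marked condition does not change the trace of the mark on the earlier domain. Hence $Z_n$, $W^i_n$, and~$U^i_n$ are $n$-good, as $Y_0$, $W^i[c(i)]$, and~$T^i_0$ are. So (R2)--(R5) hold for~$n$, and (R1) holds for $n+1$.
\end{cproof}

Choose an infinite $J\subseteq\omega$ on which the finitely many sequences of marks in (R2) all increase weakly. Let $r_\omega$, $q^i_\omega$, $p^i_\omega$ be the lower bounds given by Lemma~\ref{L:Fusion} for this~$J$. Then
 \[
 q^i_\omega\res\theta(i)=r_\omega\res\theta(i)=p^i_\omega\res\theta(i)\quad\text{for all }i\in\Gamma\,.
 \]
Indeed, by (R2) these restrictions have the same chain, hence the same domain. A finite subset~$A$ of that domain is contained in some~$X_{q^i_n}$. Both~$r_\omega$ and~$q^i_\omega$ extend $q^i_n\res\theta(i)$, so $A\in\cL_{r_\omega}$ if{f} $A\in\cL_{q^i_n}$ if{f} $A\in\cL_{q^i_\omega}$. The same argument applies to~$\cM$ and to~$p^i_\omega$.

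It remains to reflect the members of the two teams, one at a time, into a single condition. Let~$q$ be~$q^i_\omega$ or~$p^i_\omega$, put $\theta:=\theta(i)$, and let $r\leq r_\omega$ be the condition obtained so far. Choose $\beta<\theta$ with $X_r\cap\theta\subseteq\beta$, so that $r\res\theta=r\res\beta\leq q\res\beta$. Let~$\Sigma$ be the set of all pairs $(v,a)$ such that~$v$ is some~$v_n$ or~$w_n$, $a\in\theta\cap\bigcup_n(F_n\cup H_n)$, and $q\Vdash a\in\cl(u\cup v)$. This set is countable, so it belongs to~$V_\theta$, as does $q\res\beta$. By~\eqref{Eq:Elem}, there are $q'\in\PP_\theta$ and a finite set $u'\subseteq\theta$ such that
 \[
 q'\res\beta=q\res\beta\quad\text{and}\quad q'\Vdash a\in\cl(u'\cup v)\text{ for all }(v,a)\in\Sigma\,.
 \]
By Corollary~\ref{C:Amalg}, $q'$ and $r\res\theta$ have a common extension in~$\PP_\theta$, and this extension is compatible with~$r$. Replace~$r$ by a common extension of~$r$ and~$q'$.

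After $2|\Gamma|$ steps, let~$u^*$ be the union of~$u$, $v_0$, and all the sets~$u'$. By (R3), (R4), and induction on~$n$, the final condition forces that $v_n$, $F_n$, $w_n$, and~$H_n$ are contained in $\cl(u^*)$. By (R5), the sets~$H_n$ are nonempty and pairwise disjoint. So the finite set~$u^*$ is forced to have infinite closure, a contradiction.
\end{proof}

\section{Getting prescribed values from a Mahlo cardinal}\label{S:Main}

Above~$\aleph_2$ we use square sequences, following the idea of Notaro~\cite{NotSq}. We need to start from an arbitrary lower finite lattice, so we include a proof. Recall that~$\square_\lambda$ provides, for each limit ordinal $\beta<\lambda^+$, a closed unbounded set $C_\beta\subseteq\beta$ of order-type at most~$\lambda$, such that $C_\gamma=C_\beta\cap\gamma$ for each limit point $\gamma<\beta$ of~$C_\beta$.

\begin{lemma}\label{L:StepUp}
If $\square_{\omega_n}$ holds, then $b_{n+1}=b_n+1$ and $\ell_{n+1}=\ell_n+1$.
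\end{lemma}

\begin{proof}
By~\eqref{Eq:Down}, only the upper bounds are needed. Let~$\cK$ be a system on $\lambda:=\omega_n$. We construct maps $f_\beta\colon\cK\to[\beta+1]^{<\omega}$, for $\beta<\lambda^+$, such that
\begin{itemize}
\item[(a)] $\beta\in f_\beta(A)$, and $f_\beta(A)\cap(\alpha+1)=f_\alpha(A)$ for each $\alpha\in f_\beta(A)$;
\item[(b)] $f_\beta(A\cap B)=f_\beta(A)\cap f_\beta(B)$;
\item[(c)] $\bigcup_{A\in\cK}f_\beta(A)=\beta+1$.
\end{itemize}
Put $f_0(A):=\set{0}$ and $f_{\beta+1}(A):=f_\beta(A)\cup\set{\beta+1}$. For~$\beta$ a limit ordinal, let $\famm{\gamma_\xi}{\xi<\delta}$ enumerate~$C_\beta$ increasingly. Put $A_\xi:=\cl(\set{\xi})$ if~$\xi$ is zero or a limit. Let~$A_{\xi+1}$ be the least $A\in\cK$ such that $A_\xi\cup\set{\xi+1}\subseteq A$ and $\gamma_\xi\in f_{\gamma_{\xi+1}}(A)$. For $\xi\leq\delta$, put $g_\xi(A):=f_{\gamma_\eta}(A)$ for the largest $\eta<\xi$ with $A_\eta\subseteq A$, and $g_\xi(A):=\es$ if there is no such~$\eta$. This makes sense because $\eta\in A_\eta$ and~$A$ is finite. Finally, put $f_\beta(A):=g_\delta(A)\cup\set{\beta}$. Then~(a) is clear.

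The values of~$g_\xi$ are subsets of $\varepsilon_\xi:=\sup\setm{\gamma_\eta+1}{\eta<\xi}$. For $\xi<\delta$,
 \begin{equation}\label{Eq:Coh}
 A_\xi\subseteq A\quad\text{implies}\quad f_{\gamma_\xi}(A)\cap\varepsilon_\xi=g_\xi(A)\,.
 \end{equation}
For successor~$\xi$ this follows from~(a) and the choice of~$A_\xi$. For limit~$\xi$ it holds because $C_{\gamma_\xi}=C_\beta\cap\gamma_\xi$. Hence $g_\xi(A)$ increases with~$\xi$, and~(c) follows.

For~(b), we check by induction on~$\xi$ that~$g_\xi$ preserves intersections. At limits this is clear, as $g_\eta(A)$ is eventually constant for each~$A$. In passing from~$\xi$ to $\xi+1$, the only case to consider is that where $A_\xi\subseteq A$ and $A_\xi\not\subseteq B$. Then, by~\eqref{Eq:Coh},
 \[
 g_{\xi+1}(A)\cap g_{\xi+1}(B)=f_{\gamma_\xi}(A)\cap g_\xi(B)=g_\xi(A)\cap g_\xi(B)=g_{\xi+1}(A\cap B)\,.
 \]

By (a)--(c), the sets $A\sqcup\es$ and $A\sqcup f_\beta(A)$ form a system on the disjoint union $\lambda\sqcup\lambda^+$. The sets $A\sqcup\es$ form an ideal isomorphic to~$\cK$, and for fixed~$\beta$ the sets $A\sqcup f_\beta(A)$ form a copy of~$\cK$. A lower cover of $A\sqcup f_\beta(A)$ is either obtained by deleting~$\beta$, or is a lower cover within that copy. An independent set with closure $A\sqcup f_\beta(A)$ contains~$\beta$, and its other points are independent for that copy. So the breadth and the bound on the number of lower covers go up by at most one.
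\end{proof}

\begin{theorem}\label{T:Main}
Let $3\leq b\leq\ell\leq\infty$, and let~$\kappa$ be a Mahlo cardinal. There is a countably closed forcing with the $\kappa$-chain condition which forces $\kappa=\omega_2$, $b_2=b$, and $\ell_2=\ell$. If $\xV=\xL$, then it also forces~$\GCH$ and
 \[
 b_n=b+n-2\quad\text{and}\quad\ell_n=\ell+n-2\,,\qquad\text{for all }n\geq2\,.
 \]
\end{theorem}

\begin{proof}
Force with~$\PP$. By Proposition~\ref{P:Generic}, we get $\kappa=\omega_2$, $b_2\leq b$, and $\ell_2\leq\ell$. Let~$K$ be any lower finite lattice of cardinality~$\aleph_2$ in the extension.

For a positive integer $k\leq b$, the lattice $Q:=\two^{k-1}$ has breadth $k-1$ and is a $(k-1)$-ladder. By Theorem~\ref{T:Embed}, $\two^k$ embeds into~$K$. Hence $b_2\geq b$.

For a positive integer $k\leq\ell$, Proposition~\ref{P:Finite} gives a finite lattice~$Q$ with $\br Q\leq2\leq b-1$ and $e(Q)=k-1$. By Theorem~\ref{T:Embed}, $\two\times Q$ embeds into~$K$. By Lemma~\ref{L:e}(2), $K$ is not a $(k-1)$-ladder. Hence $\ell_2\geq\ell$.

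Suppose that $\xV=\xL$. The forcing adds no reals, has cardinality~$\kappa$, and has the $\kappa$-chain condition, so counting nice names gives~$\GCH$. All cardinals $\lambda\geq\kappa$ are preserved, so Jensen's $\square_\lambda$-sequences of~$\xL$ (cf. Devlin~\cite{Devl}) remain square sequences. Thus~$\square_{\omega_n}$ holds for all $n\geq2$, and Lemma~\ref{L:StepUp} applies.
\end{proof}

Notaro~\cite{NotSq} proved that $\ell_2>3$ implies that~$\omega_2$ is Mahlo in~$\xL$. As a Mahlo cardinal remains Mahlo in~$\xL$, we obtain the exact consistency strength.

\begin{corollary}\label{C:Equi}
Let $3\leq b\leq\ell\leq\infty$ with $\ell>3$. Over~$\ZFC$, the statement ``$b_2=b$ and $\ell_2=\ell$'', with or without~$\GCH$, is equiconsistent with the existence of a Mahlo cardinal.
\end{corollary}

\begin{corollary}\label{C:Answers}
Let $k\geq3$ be an integer. Relative to a Mahlo cardinal, each of the following statements is consistent with $\ZFC+\GCH$.
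\begin{enumerate}
\item For every~$n$ there is a lower finite lattice of breadth $n+1$ and cardinality~$\aleph_n$, but every lower finite lattice with boundedly many lower covers has cardinality at most~$\aleph_1$.
\item There is a $(k+1)$-ladder of cardinality~$\aleph_2$, but no lower finite lattice of that cardinality has breadth at most~$k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $(b,\ell):=(3,\infty)$ and $(b,\ell):=(k+1,k+1)$, respectively.
\end{proof}

A cofinal subset of a lower finite lattice of cardinality~$\aleph_2$ has cardinality~$\aleph_2$. So Questions~3 and~4 of~\cite{NotSol} both have negative answers in the model of~(1). In the same model the Continuum Hypothesis holds and there is no $4$-ladder of cardinality~$\aleph_2$. The consistency of $b_2=\infty$ is the extreme case $b=\ell=\infty$ of Theorem~\ref{T:Main}.

Theorem~\ref{T:Main} lists all possible pairs $(b_2,\ell_2)$, but it does not list all possible sequences $\famm{(b_n,\ell_n)}{n<\omega}$. Above~$\aleph_2$, our models have the slowest growth that~\eqref{Eq:Down} allows. We do not know whether every pair of sequences which satisfies~\eqref{Eq:Down} and $b_n\leq\ell_n$, and has Ditor's values for $n\leq1$, can be realized. The obstacle is that countably many finite marks no longer exhaust an uncountable condition.

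\end{document}
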